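\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of anticoncentration in Ramsey graphs and of the Erd\H{o}s--McKay conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an $n$-vertex graph whose cliques and independent sets have size $O(\log n)$, and count the edges spanned by a random set of its vertices. Kwan, Sah, Sauermann and Sawhney proved that this count takes every value with probability $O(n^{-3/2})$, and every value within $O(n^{3/2})$ of its mean with probability $\Omega(n^{-3/2})$. From this they deduced a conjecture of Erd\H{o}s and McKay.

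We give a short proof of their theorem. We match the vertices into pairs with similar degrees and similar entries in the leading eigenvectors, and reveal how many vertices of each pair were sampled. Conditionally, the edge count satisfies a Gaussian local limit theorem, and both bounds follow by averaging.
\end{abstract}

\maketitle

\section{Introduction}

A set of vertices in a graph is \emph{homogeneous} if it is a clique or an independent set. By results of Erd\H{o}s and Szekeres~\cite{ES35} and of Erd\H{o}s~\cite{Erd47}, the largest homogeneous set that one can guarantee in an $n$-vertex graph has order $\log n$. Graphs that come close to this limit have a name: an $n$-vertex graph is \emph{$C$-Ramsey} if all its homogeneous sets have fewer than $C\log_2 n$ vertices. Random graphs are the standard examples, and much work has gone into showing that their properties are shared by all Ramsey graphs. It began with the theorem of Erd\H{o}s and Szemer\'edi~\cite{ES72} that a Ramsey graph can be neither very sparse nor very dense.

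Erd\H{o}s and McKay (see~\cite{Erd92}) conjectured that the edge counts of the induced subgraphs of a $C$-Ramsey graph include all integers from $0$ to $\Omega_C(n^2)$. Calkin, Frieze and McKay~\cite{CFM92} confirmed this for random graphs, and Alon, Krivelevich and Sudakov~\cite{AKS03} obtained all integers up to a small power of $n$. Kwan and Sudakov~\cite{KS20}, following Narayanan, Sahasrabudhe and Tomon~\cite{NST19}, found $\Omega_C(n^2)$ distinct edge counts, and Long and Ploscaru~\cite{LP23} settled a bipartite version. Kwan, Sah, Sauermann and Sawhney~\cite{KSSS} then proved the conjecture in the following strong form.

\begin{theorem}[\cite{KSSS}]\label{thm:EM}
Let $C,\eta>0$, and let $n$ be large in terms of $C$ and $\eta$. In every $n$-vertex $C$-Ramsey graph $G$, each integer in $[0,(1-\eta)e(G)]$ is the number of edges of some induced subgraph.
\end{theorem}

\subsection{Edge-statistics}
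Theorem~\ref{thm:EM} is a consequence of the main theorem of~\cite{KSSS}, which concerns random induced subgraphs. A \emph{$p$-random} set of vertices contains each vertex independently with probability $p$.

\begin{theorem}[\cite{KSSS}]\label{thm:main}
Let $C,\lambda>0$ and $p\in[\lambda,1-\lambda]$, and let $U$ be a $p$-random set of vertices in an $n$-vertex $C$-Ramsey graph $G$.
\begin{enumerate}
\item There is $K=K(C,\lambda)$ such that $\Pr[e(G[U])=x]\le Kn^{-3/2}$ for all $x\in\Z$.
\item For each $A>0$ there is $\kappa=\kappa(C,\lambda,A)>0$ such that, once $n$ is large in terms of $C,\lambda,A$, we have $\Pr[e(G[U])=x]\ge\kappa n^{-3/2}$ for all $x\in\Z$ with $|x-p^2e(G)|\le An^{3/2}$.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a short proof of Theorem~\ref{thm:main}. The original proof, which is the only earlier one that we know, splits into two cases according to the additive structure of the degree sequence. It uses regularized least common denominators, a new small-ball inequality for Gaussian quadratic forms, low-rank approximation, and an invariance principle on products of slices. These tools control intervals of bounded length, and a switching argument then passes to single values. None of these steps appears below. The results that we quote are the Erd\H{o}s--Szemer\'edi theorem and textbook facts, of which the deepest are the Berry--Esseen theorem and Szemer\'edi's regularity lemma. The regularity lemma makes our constants very poor.

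\subsection{Proof ingredients and ideas}
There are two new points. The first is a choice of conditioning under which $e(G[U])$ is asymptotically Gaussian, with standard deviation of order $n$, for \emph{every} Ramsey graph. The second is a bound for the conditional characteristic function at \emph{all} frequencies, which gives point probabilities directly.

Several other ingredients are borrowed. From~\cite{KSSS} we take the separation of $e(G[U])$ into a linear and a quadratic part, and the idea of conditioning on buckets of vertices with similar degrees. Our Lemma~\ref{lem:split} is a second-moment version of the splitting trick in~\cite[Section~5.4]{KSSS}, and the use of Ramsey's theorem on buckets in Lemma~\ref{lem:linked} is modelled on~\cite[Lemma~10.1]{KSSS}. Exchanges of vertices whose degrees differ by $O(\sqrt n)$ appear in~\cite{NST19,KS20}, and Kwan, Sudakov and Tran~\cite{KST19} encoded random sets by a random matching and independent signs. Rounding the leading eigenvectors is a standard route to weak regularity (see~\cite{FK99,Szeg11}).

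The decoupling step in Lemma~\ref{lem:decouple} is a form of Weyl differencing; see~\cite{CTV06}, and~\cite{KS20b,KSSS} for its use on Ramsey graphs. Bounding characteristic functions of quadratic forms by theta series is a classical method; see Bentkus and G\"otze~\cite{BG99} and G\"otze and Zaitsev~\cite{GZ14}. Lemma~\ref{lem:clt} is a central limit theorem of the type due to de Jong~\cite{dJ87}, proved by the Stein--Tikhomirov method~\cite{Tik80}. Finally, when $G$ is itself a dense random graph, Balister, Powierski, Scott and Tan~\cite{BPST} proved a local limit theorem conditional on $|U|$ alone, by a different argument.

\subsection{Notation}
We write $f\lesssim g$ or $f=O(g)$ if $|f|$ is at most a constant times $g$. Such constants may depend on the parameters $\delta,\lambda$ of Theorem~\ref{thm:mixed}, and any further dependence is shown by a subscript. We always take $n$ to be large in terms of all fixed parameters. We put $\chi(t)=e^{2\pi\ii t}$, and $\|t\|_{\R/\Z}$ is the distance from $t$ to the nearest integer. For a matrix $B$, the operator norm is $\|B\|$ and the Frobenius norm is $\|B\|_{\mathrm F}$. The \emph{density} of a vertex set $W$ is $e(G[W])/\binom{|W|}2$.

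\section{Short deductions}\label{sec:deductions}

We need only one property of Ramsey graphs. Call an $n$-vertex graph \emph{$\delta$-mixed} if every set of at least $n^{1/5}$ vertices has density in $[\delta,1-\delta]$.

\begin{theorem}\label{thm:mixed}
Fix $\delta,\lambda>0$. Let $G$ be a $\delta$-mixed graph on $n$ vertices, let $U$ be a $p$-random vertex set with $p\in[\lambda,1-\lambda]$, and let $X=e(G[U])$. Then $\Pr[X=x]\lesssim n^{-3/2}$ for all $x\in\Z$. Moreover, for each fixed $A>0$, we have $\Pr[X=x]\gtrsim_A n^{-3/2}$ for all $x\in\Z$ with $|x-p^2e(G)|\le An^{3/2}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:mixed}]
The Erd\H{o}s--Szemer\'edi theorem~\cite{ES72} states that for each $C'$ there is $\delta>0$ such that all sufficiently large $C'$-Ramsey graphs have density in $[\delta,1-\delta]$. Any set of at least $n^{1/5}$ vertices of $G$ induces a $5C$-Ramsey graph. So for large $n$ the graph $G$ is $\delta$-mixed with $\delta=\delta(C)$, and Theorem~\ref{thm:mixed} applies. For bounded $n$, part (1) holds after increasing $K$.
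\end{proof}

For completeness, here is the deduction of Theorem~\ref{thm:EM} given in~\cite{KSSS}.

\begin{proof}[Proof of Theorem~\ref{thm:EM} from Theorem~\ref{thm:main}]
Assume $\eta<1$ and put $p=\sqrt{1-\eta}$. By~\cite[Theorem~1.1]{AKS03} there is $\beta=\beta(C)>0$ such that every integer in $[0,n^\beta]$ is the edge count of an induced subgraph. Given an integer $x$ with $n^\beta\le x\le p^2e(G)$, take a minimal induced subgraph $G'$ with $p^2e(G')\ge x$, and let $m$ be its number of vertices. Minimality gives $|x-p^2e(G')|\le m$. Also $m^2\ge x\ge n^\beta$, so $G'$ is $(2C/\beta)$-Ramsey. By Theorem~\ref{thm:main}(2) with $A=1$, a $p$-random vertex set of $G'$ spans exactly $x$ edges with positive probability.
\end{proof}

It remains to prove Theorem~\ref{thm:mixed}. From now on $G,U,X,p$ are as in that theorem, $V$ is the vertex set of $G$, and $M$ is its adjacency matrix.

\section{Proof discussion and outline}

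We write $X=L+Q$, where $L$ is linear in the vertex indicators, with the degrees rounded to multiples of $\sqrt n$ as coefficients (up to a factor $p$). Then $L$ fluctuates on the scale $n^{3/2}$ and $Q$ on the scale $n$. The Berry--Esseen theorem locates $L$ to within $O(n)$, and this accounts for a factor $n^{-1/2}$ in the answer. The other factor $n^{-1}$ must come from randomness that does not affect $L$.

Such randomness is always available. There are only about $\sqrt n$ rounded degrees, so almost all vertices can be matched into pairs with equal rounded degree. Reveal the number of vertices of $U$ in each pair. This fixes $L$, and leaves one independent random sign for each pair that meets $U$ exactly once. Now $X$ is a quadratic polynomial in these signs, and we arrange for its coefficient matrix $B$ to have two properties.

First, paired vertices nearly agree in the leading eigenvectors of $M$. This gives $\|B\|=o(n)$, and hence a central limit theorem. Second, the matching is otherwise random. Since $G$ is mixed, $B$ then contains many $r\times r$ identity submatrices, for every fixed $r$. These bound the characteristic function by the $(r/2)$-th power of one explicit function, which does not depend on $G$. With $r=12$ this bound has integral $O(1/n)$. With large $r$ it is small outside a neighbourhood of zero of length $O_r(1/n)$, which upgrades the central limit theorem to a local one.

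After recalling some standard tools in Section~\ref{sec:prelim}, we prove the Fourier estimates in Section~\ref{sec:fourier} and construct the pairs in Section~\ref{sec:pairs}. Section~\ref{sec:local} contains the local limit theorem, and Section~\ref{sec:average} finishes the proof.

\section{Preliminaries}\label{sec:prelim}

We use the bounded differences inequality~\cite{McD89} and the Berry--Esseen theorem~\cite[Chapter~V]{Pet75} in the following forms.

\begin{theorem}\label{thm:mcd}
Let $f$ be a function of independent random variables, such that altering the $j$-th variable changes $f$ by at most $c_j$. Then $\Pr[|f-\E f|\ge t]\le2\exp(-2t^2/\sum_jc_j^2)$ for all $t>0$.
\end{theorem}

\begin{theorem}\label{thm:BE}
Let $Y$ be a sum of independent mean-zero random variables, each of absolute value at most $b$, and let $v=\Var Y>0$. For every interval $I$, the probability that $Y\in I$ differs from the $\mathcal N(0,v)$-measure of $I$ by $O(b/\sqrt v)$.
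\end{theorem}

Let $P,P'$ be disjoint vertex sets, with density $d=e(P,P')/(|P||P'|)$. We call the pair \emph{$\eps$-regular} if $\big|e(P_1,P_1')-d|P_1||P_1'|\big|\le\eps|P||P'|$ for all $P_1\subseteq P$ and $P_1'\subseteq P'$. (The usual definition implies this one.) The next lemma collects two well-known facts about regular pairs.

\begin{lemma}\label{lem:reg}
\leavevmode
\begin{enumerate}
\item For all $k\ge2$ and $0<\eps<1$ there is $\gamma>0$ such that the following holds for large $s$. Given $k$ disjoint vertex sets of size $s$ in a graph, one can choose a subset of each so that the subsets are pairwise $\eps$-regular, and their sizes are at least $\gamma s$ and differ by at most one.
\item Let $(P,P')$ be $\eps$-regular with density in $[\rho,1-\rho]$. Sample $h$ vertices from $P$ and $h$ from $P'$, uniformly and independently. Then any prescribed pattern of edges and non-edges between the two samples occurs with probability at least $\rho^{h^2}-h^2\eps$.
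\end{enumerate}
\end{lemma}

\begin{proof}
(1) Szemer\'edi's regularity lemma~\cite{Sze78}, in the version that refines a given equipartition (see~\cite{AFKS00}), splits each of the sets into $\ell=O_{k,\eps}(1)$ parts of size $\lfloor s/\ell\rfloor$ or $\lceil s/\ell\rceil$, with at most $\eps\ell^2$ pairs of parts failing to be $\eps$-regular. Choose a random part from each set. The expected number of irregular pairs among the chosen parts is at most $\eps<1$.

(2) The probability is the expectation of a product of $h^2$ indicators. Replace these one at a time by their means $d$ or $1-d$. When we treat the pair $(u,w)$ and fix all other vertices, the remaining factors form a $[0,1]$-valued function of $u$ times a $[0,1]$-valued function of $w$. So each replacement changes the expectation by at most $\eps$.
\end{proof}

\section{Characteristic function estimates}\label{sec:fourier}

In this section $S$ is a set of at most $n$ indices, and $(\xi_j)_{j\in S}$ are independent uniform signs. We study
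\begin{equation}\label{eq:Z}
Z=\sum_{j\in S}a_j\xi_j+\frac14\sum_{i<j}b_{ij}\xi_i\xi_j,\qquad\qquad \varphi(t)=\E\chi(tZ),
\end{equation}
where $a\in\R^S$, and $B=(b_{ij})$ is a symmetric matrix with zero diagonal and entries in $[-2,2]$. The variance of $Z$ is $\sigma^2=\|a\|_2^2+\|B\|_{\mathrm F}^2/32$.

\subsection{Low frequencies}

\begin{lemma}\label{lem:clt}
If $|a_j|\le n^{0.6}$ for all $j$, then $|\varphi(t)-e^{-2\pi^2\sigma^2t^2}|\lesssim t^2\sigma\|B\|+|t|^3n^{2.8}$ for all $t\in\R$.
\end{lemma}

\begin{proof}
Let $\psi(\theta)=\E e^{\ii\theta Z}$. Put $H_j=a_j+(B\xi)_j/8$ and $\Delta_j=a_j+(B\xi)_j/4$. These do not depend on $\xi_j$, and their fourth moments are $O(n^{2.4})$, so $\E[|H_j|\Delta_j^2]\lesssim n^{1.8}$. We have $Z=\sum_j\xi_jH_j$, and flipping $\xi_j$ turns $Z$ into $Z-2\xi_j\Delta_j$. Hence
\[
\E[\xi_jH_je^{\ii\theta Z}]=\tfrac12\E\big[\xi_jH_je^{\ii\theta Z}(1-e^{-2\ii\theta\xi_j\Delta_j})\big]=\ii\theta\,\E[H_j\Delta_je^{\ii\theta Z}]+O(\theta^2n^{1.8}).
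\]
Summing over $j$ gives $\psi'(\theta)=-\theta\,\E[\Gamma e^{\ii\theta Z}]+O(\theta^2n^{2.8})$, where
\[
\Gamma=\sum_jH_j\Delta_j=\|a\|_2^2+\tfrac38a^\intercal B\xi+\tfrac1{32}\xi^\intercal B^2\xi.
\]
Now $\E\Gamma=\sigma^2$ and $\Var\Gamma\lesssim\|Ba\|_2^2+\|B^2\|_{\mathrm F}^2\lesssim\sigma^2\|B\|^2$. Therefore
\[
|\psi'(\theta)+\sigma^2\theta\psi(\theta)|\lesssim|\theta|\sigma\|B\|+\theta^2n^{2.8}.
\]
Integrating the derivative of $e^{\sigma^2\theta^2/2}\psi(\theta)$ from $0$ yields $|\psi(\theta)-e^{-\sigma^2\theta^2/2}|\lesssim\theta^2\sigma\|B\|+|\theta|^3n^{2.8}$. Take $\theta=2\pi t$.
\end{proof}

\subsection{A model function}
A \emph{lazy step} takes the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Let $R$ be a sum of $m$ independent lazy steps, so that $\E\chi(yR)=\cos^{2m}(\pi y)$. Define
\[
g_m(t)=\E\cos^{2m}(\pi tR).
\]
This function is even and $1$-periodic, with values in $[0,1]$.

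\begin{lemma}\label{lem:g}
There is an absolute constant $C_0$ such that, for all large $m$,
\[
\int_{-1/2}^{1/2}g_m(t)^3\,dt\lesssim\frac1m,\qquad\text{and}\qquad g_m(t)\le\frac23\quad\text{whenever }\frac{C_0}m<|t|\le\frac12.
\]
\end{lemma}

\begin{proof}
Let $t\in[0,1/2]$. Dirichlet's approximation theorem gives coprime integers $0\le u\le q$ with $1\le q\le\sqrt m$ and $|qt-u|\le1/\sqrt m$. We claim that
\begin{equation}\label{eq:g}
g_m(t)\lesssim\frac1{q+m|qt-u|}.
\end{equation}
We have $\Pr[R=j]=4^{-m}\binom{2m}{m+j}\le m^{-1/2}e^{-j^2/(2m)}$ and $\cos^{2m}(\pi y)\le\exp(-m\|y\|_{\R/\Z}^2/2)$. So
\[
g_m(t)\le\frac1{\sqrt m}\sum_{w\in\Lambda}e^{-\|w\|_2^2/2},\qquad\text{where }\Lambda=\Big\{\Big(\frac j{\sqrt m},\ \sqrt m\,(jt-k)\Big):j,k\in\Z\Big\}.
\]
The lattice $\Lambda$ has determinant $1$. Its vector with $(j,k)=(q,u)$ is primitive, and has length $\ell\le\sqrt2$. Thus $\Lambda$ lies on parallel lines spaced $1/\ell$ apart, and its points on each line are spaced $\ell$ apart. The sum of $e^{-y^2/2}$ over any arithmetic progression with difference $d$ is at most $1+\sqrt{2\pi}/d$. So the sum over $\Lambda$ is at most $(1+\sqrt{2\pi}\,\ell)(1+\sqrt{2\pi}/\ell)\lesssim1/\ell$. Since $\sqrt m\,\ell\gtrsim q+m|qt-u|$, this proves~\eqref{eq:g}.

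Summing over the possible fractions $u/q$, we obtain
\[
\int_0^{1/2}g_m(t)^3\,dt\lesssim\sum_{q\ge1}\frac{q+1}{q^3}\int_\R\frac{dy}{(1+m|y|)^3}\lesssim\frac1m.
\]

Now suppose that $g_m(t)>2/3$. By~\eqref{eq:g}, $q+m|qt-u|\le C_0$ for an absolute constant $C_0$. If $q=1$, then $t\le C_0/m$, as required. If $q\ge2$, then $t\ge1/q-C_0/m\ge1/(2C_0)$. The set of integers $j$ with $\|tj\|_{\R/\Z}<t/2$ has no two consecutive elements. By conditioning on all but the last lazy step, we see that $R$ lies in this set with probability at most $1/2$. Hence $g_m(t)\le1/2+e^{-mt^2/8}\le2/3$, a contradiction.
\end{proof}

\subsection{All frequencies}

\begin{definition}
An \emph{$r$-block} is an ordered $r$-tuple of distinct indices. Two disjoint $r$-blocks $(i_1,\dots,i_r)$ and $(j_1,\dots,j_r)$ are \emph{linked} if $(b_{i_kj_l})_{k,l}$ is the identity matrix. We say that $B$ is \emph{$(r,c)$-linked} if some family of pairwise disjoint $r$-blocks in $S$ contains at least $cn^2$ unordered linked pairs.
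\end{definition}

\begin{lemma}\label{lem:decouple}
If $B$ is $(r,c)$-linked and $m=\lfloor cn/8\rfloor$, then $|\varphi(t)|^2\le g_m(t)^r$ for all $t\in\R$, whatever the vector $a$.
\end{lemma}

\begin{proof}
Divide the blocks into two classes so that at least $cn^2/2$ links run between the classes. There are at most $n$ blocks, so at least $cn/4$ blocks of the first class have at least $cn/4$ links to the second. Let $I$ be the union of $2m$ such blocks, and let $J=S\setminus I$.

Let $\xi_J'$ be an independent copy of $\xi_J$. The variables $\omega_j=(\xi_j-\xi_j')/2$, for $j\in J$, are independent lazy steps. Put $D_i=\sum_{j\in J}b_{ij}\omega_j$. Then $Z(\xi_I,\xi_J)-Z(\xi_I,\xi_J')$ equals $\frac12\sum_{i\in I}\xi_iD_i$ plus a term not depending on $\xi_I$. By the Cauchy--Schwarz inequality,
\[
|\varphi(t)|^2\le\E_{\xi_I}\big|\E_{\xi_J}\chi(tZ)\big|^2=\E_{\xi_J,\xi_J'}\E_{\xi_I}\chi\big(tZ(\xi_I,\xi_J)-tZ(\xi_I,\xi_J')\big)\le\E\prod_{i\in I}|\cos(\pi tD_i)|.
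\]
By H\"older's inequality over the $2m$ blocks of $I$, one of them, say $(i_1,\dots,i_r)$, satisfies
\begin{equation}\label{eq:holder}
|\varphi(t)|^2\le\E\prod_{k=1}^r\cos^{2m}(\pi tD_{i_k}).
\end{equation}
Choose $m$ blocks of the second class linked to this block, and condition on all $\omega_j$ with $j$ outside them. Then $D_{i_k}$ is a constant plus the sum of $\omega_j$ over the $k$-th entries $j$ of these $m$ blocks. So $D_{i_1},\dots,D_{i_r}$ are now independent shifted copies of $R$. Finally, if $R'$ is an independent copy of $R$, then for every $\theta\in\R$,
\[
\E\cos^{2m}(\pi(tR+\theta))=\E\chi\big((tR+\theta)R'\big)=\E\big[\chi(\theta R')\cos^{2m}(\pi tR')\big]\le g_m(t).
\]
Hence the right-hand side of~\eqref{eq:holder} is at most $g_m(t)^r$.
\end{proof}

\section{Pairing the vertices}\label{sec:pairs}

\subsection{A colouring}
For $v\in V$, let $d_v=\sqrt n\,\lfloor\deg(v)/\sqrt n\rfloor$ be its rounded degree, and let $\one_v\in\R^V$ be its coordinate vector. Put $\alpha=(\log n)^{-1/3}$.

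\begin{lemma}\label{lem:colour}
There is a colouring of $V$ with at most $n^{2/3}$ colours that has the following properties.
\begin{enumerate}
\item Vertices of the same colour have the same rounded degree.
\item If $(u_j,v_j)$ are disjoint monochromatic pairs and $z_j=\one_{u_j}-\one_{v_j}$, then the matrix $(z_i^\intercal Mz_j)_{i,j}$ has operator norm at most $3\alpha n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M=\sum_k\nu_kw_kw_k^\intercal$ with orthonormal eigenvectors $w_k$, and call $k$ \emph{large} if $|\nu_k|\ge\alpha n$. As $\sum_k\nu_k^2\le n^2$, there are at most $\alpha^{-2}$ large indices. For large $k$, the equation $\nu_kw_k=Mw_k$ gives $|w_k(v)|\le\sqrt n/|\nu_k|\le1/(\alpha\sqrt n)$. Colour $v$ by $d_v$ together with the integers $\lfloor\sqrt n\,w_k(v)/\alpha\rfloor$ for all large $k$. This uses at most $(\sqrt n+1)(2\alpha^{-2}+2)^{\alpha^{-2}}=n^{1/2+o(1)}$ colours, and (1) holds.

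For (2), let $T$ be the matrix with columns $z_j$, so $\|T\|^2\le2$. We must bound the norm of $T^\intercal MT=\sum_k\nu_k(T^\intercal w_k)(T^\intercal w_k)^\intercal$. The indices that are not large contribute a matrix of norm at most $2\alpha n$. For large $k$, the entries of $T^\intercal w_k$ have absolute value at most $\alpha/\sqrt n$, so $\|T^\intercal w_k\|_2\le\alpha$. These indices therefore contribute at most $\alpha^2\sum_k\nu_k^2/(\alpha n)\le\alpha n$.
\end{proof}

\subsection{A random matching}\label{sub:matching}
Fix this colouring, and let $W\subseteq V$ be any set with $|W|\ge n/4$. Put $s=2\lfloor n^{1/4}\rfloor$. Cut each colour class of $W$ into \emph{buckets} of size $s$, leaving out fewer than $s$ vertices of each colour. Only $o(n)$ vertices of $W$ are left out, so the number of buckets is between $n/(5s)$ and $n/s$.

Order each bucket uniformly at random, independently of the other buckets and of $U$. In each bucket, pair the first vertex with the second, the third with the fourth, and so on. Call the resulting ordered pairs $(u_j,v_j)$, and put $z_j=\one_{u_j}-\one_{v_j}$. A pair is \emph{active} if exactly one of its vertices lies in $U$. Let $S$ be the set of indices of active pairs, and define the $S\times S$ matrix $B$ by $b_{jj}=0$ and
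\[
b_{ij}=z_i^\intercal Mz_j=M_{u_iu_j}-M_{u_iv_j}-M_{v_iu_j}+M_{v_iv_j}\qquad(i\ne j).
\]
Since $|z_j^\intercal Mz_j|\le2$, Lemma~\ref{lem:colour} shows that we always have
\begin{equation}\label{eq:op}
\|B\|\le3\alpha n+2=o(n).
\end{equation}

\begin{lemma}\label{lem:linked}
For every fixed $r\ge1$ there is $c_r=c_r(\delta,\lambda)>0$ such that $B$ is $(r,c_r)$-linked with probability at least $1-e^{-\sqrt n}$.
\end{lemma}

\begin{proof}
Put $\rho=\delta/2$ and $h=\lceil4/\delta\rceil$, and let $k$ be the Ramsey number $R(h,h)$. Put $\eps=\rho^{4r^2}/(8r^2)$, and take $\gamma$ from Lemma~\ref{lem:reg}(1). Call a pair of buckets \emph{good} if they have subsets of size at least $\gamma s$ that form an $\eps$-regular pair with density in $[\rho,1-\rho]$.

We claim that any $k$ buckets include a good pair. Take the $k$ subsets given by Lemma~\ref{lem:reg}(1). If the claim fails, then by Ramsey's theorem some $h$ of these subsets have all their pairwise densities below $\rho$, or all above $1-\rho$. In their union, the proportion of vertex pairs that lie inside a single subset is $1/h+o(1)<\delta/2$. So the union has density below $\delta$ or above $1-\delta$. It has at least $\gamma s\ge n^{1/5}$ vertices, contradicting that $G$ is $\delta$-mixed. By averaging over all sets of $k$ buckets, at least a $\binom k2^{-1}$ fraction of all pairs of buckets are good.

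In each bucket, group the first $r\lfloor s/(2r)\rfloor$ pairs into consecutive $r$-blocks. Consider two block positions, one in each bucket of a good pair, occupied by $(i_1,\dots,i_r)$ and $(j_1,\dots,j_r)$. The blocks are linked if all their $2r$ pairs are active, and the edges between the two underlying sets of $2r$ vertices are exactly $u_{i_1}u_{j_1},\dots,u_{i_r}u_{j_r}$. By Lemma~\ref{lem:reg}(2), this edge pattern has probability at least $\gamma^{4r}\rho^{4r^2}/2-o(1)$, where the $o(1)$ accounts for sampling without replacement. Given the orderings, all $2r$ pairs are active with probability $(2p(1-p))^{2r}\ge\lambda^{2r}$.

Let $N$ be the number of linked pairs of blocks that consist of active pairs and lie in different buckets. We have shown that $\E N\gtrsim_r(n/s)^2s^2$, say $\E N\ge2c_rn^2$. Now $N$ is a function of at most $n/s$ independent variables, each recording the ordering of one bucket and its intersection with $U$. Altering one variable changes $N$ by at most $sn$. By Theorem~\ref{thm:mcd},
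\[
\Pr[N<c_rn^2]\le2\exp(-2c_r^2n/s)\le e^{-\sqrt n}.\qedhere
\]
\end{proof}

\section{A conditional local limit theorem}\label{sec:local}

We keep the setting of Section~\ref{sub:matching}. Let $\cF=\cF_W$ be the $\sigma$-algebra generated by the orderings, the numbers $|U\cap\{u_j,v_j\}|$, and the set of unpaired vertices in $U$. In particular $\cF$ determines $U\setminus W$, $S$ and $B$. Put $\mu=\E[X\mid\cF]$ and $\sigma^2=\Var(X\mid\cF)$.

\begin{proposition}\label{prop:local}
\leavevmode
\begin{enumerate}
\item There is an event $\cG\in\cF$, independent of $U\setminus W$ and of probability at least $1-e^{-\sqrt n}$, on which $\sigma\gtrsim n$ and $\sup_x\Pr[X=x\mid\cF]\lesssim1/n$.
\item Fix $K,\eta>0$. With probability at least $1-1/n$, either $\sigma>Kn$ or
\[
\sup_{x\in\Z}\bigg|\Pr[X=x\mid\cF]-\frac{e^{-(x-\mu)^2/(2\sigma^2)}}{\sigma\sqrt{2\pi}}\bigg|\le\frac\eta n.
\]
\end{enumerate}
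\end{proposition}

\begin{proof}
For $j\in S$, let $\xi_j=1$ if $u_j\in U$ and $\xi_j=-1$ if $v_j\in U$. Given $\cF$, these are independent uniform signs. Let $\zeta\in\{0,1\}^V$ be the indicator vector of $U$, and let $y=\E[\zeta\mid\cF]$, which is obtained by averaging $\zeta$ over each pair. Then $\zeta=y+\frac12\sum_{j\in S}\xi_jz_j$. Expanding $X=\frac12\zeta^\intercal M\zeta$ shows that $X=\mu+Z$, where $Z$ is as in~\eqref{eq:Z} with $a_j=\frac12z_j^\intercal My$. Let $\varphi(t)=\E[\chi(tZ)\mid\cF]$. As $X$ is an integer, for $x\in\Z$ we have
\begin{equation}\label{eq:inv}
\Pr[X=x\mid\cF]=\int_{-1/2}^{1/2}\varphi(t)\chi(t(\mu-x))\,dt.
\end{equation}

(1) Let $\cG$ be the event that $B$ is $(12,c_{12})$-linked. It depends only on the orderings and on $U\cap W$, and Lemma~\ref{lem:linked} bounds its probability. On $\cG$, at least $c_{12}n^2$ entries of $B$ equal $1$, so $\sigma\gtrsim n$. Moreover, Lemmas~\ref{lem:decouple} and~\ref{lem:g}, with $m=\lfloor c_{12}n/8\rfloor$, give
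\begin{equation}\label{eq:half}
\int_{-1/2}^{1/2}|\varphi(t)|^{1/2}\,dt\le\int_{-1/2}^{1/2}g_m(t)^3\,dt\le\frac{C_1}n
\end{equation}
for some $C_1=C_1(\delta,\lambda)$. Since $|\varphi|\le1$, the bound on point probabilities follows from~\eqref{eq:inv}.

(2) Choose $r$ with $C_1(2/3)^{r/4}\le\eta/3$. Given the orderings, each $(My)_v$ is a linear combination of the independent variables $\zeta_w$ with coefficients in $[0,1]$, and has mean $p\deg(v)$. By Theorem~\ref{thm:mcd} and Lemma~\ref{lem:linked}, with probability at least $1-1/n$ all of the following hold: $\cG$ occurs, $B$ is $(r,c_r)$-linked, and $|(My)_v-p\deg(v)|\le n^{0.6}/2$ for every $v$. Fix such an outcome with $\sigma\le Kn$. Paired vertices have degrees within $\sqrt n$ of each other, so $|a_j|\le n^{0.6}$ for all $j\in S$.

The Gaussian density in the statement equals $\int_\R e^{-2\pi^2\sigma^2t^2}\chi(t(\mu-x))\,dt$. So by~\eqref{eq:inv}, for any fixed $\tau>0$, the error is at most
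\[
\int_{\tau/n<|t|\le1/2}|\varphi(t)|\,dt+\int_{|t|>\tau/n}e^{-2\pi^2\sigma^2t^2}\,dt+\int_{|t|\le\tau/n}|\varphi(t)-e^{-2\pi^2\sigma^2t^2}|\,dt.
\]
Take $\tau\ge16C_0/c_r$. By Lemmas~\ref{lem:decouple} and~\ref{lem:g}, now with $m=\lfloor c_rn/8\rfloor$, we have $|\varphi(t)|^{1/2}\le(2/3)^{r/4}$ throughout the first integral. By~\eqref{eq:half}, that integral is at most $\eta/(3n)$. Since $\sigma\gtrsim n$, the second integral is also at most $\eta/(3n)$ if $\tau=\tau(\delta,\lambda,\eta)$ is large enough. By Lemma~\ref{lem:clt} and~\eqref{eq:op}, the third integrand is $O(\tau^2K\alpha+\tau^3n^{-0.2})=o(1)$, so the third integral is $o(1/n)$.
\end{proof}

\section{Averaging over the conditioning}\label{sec:average}

Put $\bar\zeta_v=\zeta_v-p$, where $\zeta_v$ indicates that $v\in U$. Then $X=L+Q$, where
\[
L=p^2e(G)+p\sum_{v\in V}d_v\bar\zeta_v,\qquad\qquad Q=p\sum_{v\in V}(\deg(v)-d_v)\bar\zeta_v+\sum_{uv\in E(G)}\bar\zeta_u\bar\zeta_v.
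\]
The monomials in $Q$ are orthogonal, so $\E Q^2\le n^2/4+n^2/32\le n^2$. Paired vertices have the same rounded degree, so $L$ is $\cF_W$-measurable for every $W$.

\begin{lemma}\label{lem:window}
\leavevmode
\begin{enumerate}
\item If $|W|\ge n/4$ and $I$ is an interval of length $\ell\ge n$, then $\Pr[L\in I\mid U\setminus W]\lesssim\ell n^{-3/2}$.
\item For every fixed $A>0$ there is $K_1=K_1(\delta,\lambda,A)\ge1$ such that $\Pr[|L-x|\le K_1n]\ge n^{-1/2}$ whenever $|x-p^2e(G)|\le An^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $G$ is $\delta$-mixed, $\sum_{v\in W}d_v\ge2e(G[W])-n^{3/2}\gtrsim n^2$. Hence $\sum_{v\in W}d_v^2\gtrsim n^3$, and the variance of $p\sum_{v\in W}d_v\bar\zeta_v$ has order $n^3$. The summands are bounded by $n$, so Theorem~\ref{thm:BE} applies with error $O(n^{-1/2})$. This gives (1). With $W=V$ it also gives $\Pr[|L-x|\le K_1n]\ge(c_AK_1-O(1))n^{-1/2}$ for every fixed $K_1$ and large $n$, where $c_A>0$ does not depend on $K_1$. This gives (2).
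\end{proof}

Fix a partition $V=W_1\cup W_2\cup W_3$ into sets of size at least $n/4$. The following lemma shows that $Q$ remains of order $n$ on the rare events that concern us.

\begin{lemma}\label{lem:split}
Let $\cE$ be an event such that $\Pr[\cE\mid U\setminus W_h]\le\beta$ always holds for $h=1,2,3$. Then $\E[Q^2\one_\cE]\le3\beta n^2$.
\end{lemma}

\begin{proof}
Each monomial of $Q$ involves at most two vertices, and so avoids some $W_h$. Distributing the monomials accordingly, write $Q=Q_1+Q_2+Q_3$, where $Q_h$ is determined by $U\setminus W_h$. By orthogonality,
\[
\E[Q^2\one_\cE]\le3\sum_h\E[Q_h^2\one_\cE]\le3\beta\sum_h\E Q_h^2=3\beta\,\E Q^2\le3\beta n^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
\emph{The upper bound.} Fix $x\in\Z$. For $j\in\Z$, let $I_j=[x+jn,x+(j+1)n)$, and let $\cE_j$ be the event that $X=x$ and $L\in I_j$. Apply Proposition~\ref{prop:local}(1) with $W=W_h$. Since $\cF_{W_h}$ determines both $L$ and $U\setminus W_h$, this and Lemma~\ref{lem:window}(1) give
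\[
\Pr[\cE_j\mid U\setminus W_h]\lesssim\frac1n\Pr[L\in I_j\mid U\setminus W_h]+e^{-\sqrt n}\lesssim n^{-3/2}\qquad(h=1,2,3).
\]
In particular $\Pr[\cE_j]\lesssim n^{-3/2}$. On $\cE_j$ we have $|Q|=|x-L|\ge(|j|-1)n$, so for $|j|\ge2$ Lemma~\ref{lem:split} improves this to $\Pr[\cE_j]\lesssim n^{-3/2}/(|j|-1)^2$. Summing over $j$ yields $\Pr[X=x]\lesssim n^{-3/2}$.

\medskip
\emph{The lower bound.} Fix $x\in\Z$ with $|x-p^2e(G)|\le An^{3/2}$, and work with $\cF=\cF_V$. Take $K_1$ from Lemma~\ref{lem:window}(2), and let $\cE\in\cF$ be the event that $|L-x|\le K_1n$. Thus $\Pr[\cE]\ge n^{-1/2}$. We have $\E[Q^2\mid\cF]=\sigma^2+(\mu-L)^2$, so Lemmas~\ref{lem:window}(1) and~\ref{lem:split} give
\[
\E\big[(\sigma^2+(\mu-L)^2)\one_\cE\big]=\E[Q^2\one_\cE]\lesssim K_1n^{3/2}.
\]
By Markov's inequality, there is $K_2=K_2(\delta,\lambda,A)$ such that, with probability at least $n^{-1/2}/2$, the event $\cE$ occurs and $\sigma^2+(\mu-L)^2\le K_2^2n^2$. If the event $\cG$ of Proposition~\ref{prop:local}(1) also occurs, then
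\[
n\lesssim\sigma\le K_2n\qquad\text{and}\qquad|x-\mu|\le(K_1+K_2)n.
\]
Under these conditions the $\mathcal N(\mu,\sigma^2)$ density at $x$ is at least $2\eta/n$, for some $\eta=\eta(\delta,\lambda,A)>0$. Apply Proposition~\ref{prop:local}(2) with this $\eta$ and with $K=K_2$. It shows that $\Pr[X=x\mid\cF]\ge\eta/n$ with probability at least $n^{-1/2}/2-e^{-\sqrt n}-1/n\ge n^{-1/2}/3$. Therefore $\Pr[X=x]\ge(\eta/3)\,n^{-3/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFKS00}
N.~Alon, E.~Fischer, M.~Krivelevich and M.~Szegedy, \emph{Efficient testing of large graphs}, Combinatorica \textbf{20} (2000), 451--476.

\bibitem{AKS03}
N.~Alon, M.~Krivelevich and B.~Sudakov, \emph{Induced subgraphs of prescribed size}, J. Graph Theory \textbf{43} (2003), 239--251.

\bibitem{BPST}
P.~Balister, E.~Powierski, A.~Scott and J.~Tan, \emph{A local limit theorem for the edge counts of random induced subgraphs of a random graph}, arXiv:2503.23164.

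\bibitem{BG99}
V.~Bentkus and F.~G\"otze, \emph{Lattice point problems and distribution of values of quadratic forms}, Ann. of Math. (2) \textbf{150} (1999), 977--1027.

\bibitem{CFM92}
N.~Calkin, A.~Frieze and B.~D. McKay, \emph{On subgraph sizes in random graphs}, Combin. Probab. Comput. \textbf{1} (1992), 123--134.

\bibitem{CTV06}
K.~P. Costello, T.~Tao and V.~Vu, \emph{Random symmetric matrices are almost surely nonsingular}, Duke Math. J. \textbf{135} (2006), 395--413.

\bibitem{dJ87}
P.~de Jong, \emph{A central limit theorem for generalized quadratic forms}, Probab. Theory Related Fields \textbf{75} (1987), 261--277.

\bibitem{Erd47}
P.~Erd\H{o}s, \emph{Some remarks on the theory of graphs}, Bull. Amer. Math. Soc. \textbf{53} (1947), 292--294.

\bibitem{Erd92}
P.~Erd\H{o}s, \emph{Some of my favourite problems in various branches of combinatorics}, Matematiche (Catania) \textbf{47} (1992), 231--240.

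\bibitem{ES35}
P.~Erd\H{o}s and G.~Szekeres, \emph{A combinatorial problem in geometry}, Compositio Math. \textbf{2} (1935), 463--470.

\bibitem{ES72}
P.~Erd\H{o}s and E.~Szemer\'edi, \emph{On a Ramsey type theorem}, Period. Math. Hungar. \textbf{2} (1972), 295--299.

\bibitem{FK99}
A.~Frieze and R.~Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica \textbf{19} (1999), 175--220.

\bibitem{GZ14}
F.~G\"otze and A.~Yu. Zaitsev, \emph{Explicit rates of approximation in the CLT for quadratic forms}, Ann. Probab. \textbf{42} (2014), 354--397.

\bibitem{KSSS}
M.~Kwan, A.~Sah, L.~Sauermann and M.~Sawhney, \emph{Anticoncentration in Ramsey graphs and a proof of the Erd\H{o}s--McKay conjecture}, Forum Math. Pi \textbf{11} (2023), e21; arXiv:2208.02874.

\bibitem{KS20b}
M.~Kwan and L.~Sauermann, \emph{An algebraic inverse theorem for the quadratic Littlewood--Offord problem, and an application to Ramsey graphs}, Discrete Anal. (2020), Paper No.~12.

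\bibitem{KS20}
M.~Kwan and B.~Sudakov, \emph{Ramsey graphs induce subgraphs of quadratically many sizes}, Int. Math. Res. Not. IMRN (2020), 1621--1638.

\bibitem{KST19}
M.~Kwan, B.~Sudakov and T.~Tran, \emph{Anticoncentration for subgraph statistics}, J. Lond. Math. Soc. (2) \textbf{99} (2019), 757--777.

\bibitem{LP23}
E.~Long and L.~Ploscaru, \emph{A bipartite version of the Erd\H{o}s--McKay conjecture}, Combin. Probab. Comput. \textbf{32} (2023), 465--477.

\bibitem{McD89}
C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, Cambridge Univ. Press, 1989, 148--188.

\bibitem{NST19}
B.~Narayanan, J.~Sahasrabudhe and I.~Tomon, \emph{Ramsey graphs induce subgraphs of many different sizes}, Combinatorica \textbf{39} (2019), 215--237.

\bibitem{Pet75}
V.~V. Petrov, \emph{Sums of independent random variables}, Springer, 1975.

\bibitem{Szeg11}
B.~Szegedy, \emph{Limits of kernel operators and the spectral regularity lemma}, European J. Combin. \textbf{32} (2011), 1156--1167.

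\bibitem{Sze78}
E.~Szemer\'edi, \emph{Regular partitions of graphs}, Probl\`emes combinatoires et th\'eorie des graphes (Orsay, 1976), CNRS, 1978, 399--401.

\bibitem{Tik80}
A.~N. Tikhomirov, \emph{On the convergence rate in the central limit theorem for weakly dependent random variables}, Theory Probab. Appl. \textbf{25} (1980), 790--809.

\end{thebibliography}

\end{document}
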